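\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ImH}{\operatorname{Im}\mathbb H}
\newcommand{\I}{\sqrt{-1}\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}

\title{A short proof of Oliveira's theorem on\\ Calabi--Yau monopoles for the Stenzel metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof that the $Spin(4)$-invariant Calabi--Yau monopoles on $T^*S^3$ are classified by their mass, and that at large mass they converge to a BPS monopole on each rescaled fibre and to a Dirac monopole away from the zero section. Uniqueness and both limits follow from one comparison inequality. The proof needs no hypothesis at infinity and gives rates of convergence.
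\end{abstract}

\section{Introduction}

Let $M=T^*S^3$ carry Stenzel's Calabi--Yau structure $(\omega,\Omega)$ \cite{CO,Stenzel}, which is invariant under $K=SU(2)\times SU(2)$. Let $\rho$ be the distance to the zero section. A \emph{Calabi--Yau monopole} on an $SU(2)$-bundle is a smooth connection $A$ and a smooth Higgs field $\Phi\not\equiv0$ with
\begin{equation}\label{mon}
*\,d_A\Phi=F_A\wedge\Re\Omega,\qquad F_A\wedge\omega^2=0 .
\end{equation}
(Solutions with $\Phi\equiv0$ are instantons.) Its \emph{mass} is $m=\lim_{\rho\to\infty}|\Phi|$. For a $K$-homogeneous bundle $P$, let $\mathcal M_{inv}(P)$ be the set of irreducible invariant monopoles modulo invariant gauge transformations. We impose no condition at infinity. Write $\exp_\eta(y)=\exp(\eta y)$ for the rescaled exponential map from $\R^3$ to a fibre of $T^*S^3$.

\begin{theorem}
There is a homogeneous $SU(2)$-bundle $P\to M$ with the following properties.
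\begin{enumerate}
\item Every monopole in $\mathcal M_{inv}(P)$ has bounded Higgs field, and the mass is a bijection $\mathcal M_{inv}(P)\to(0,\infty)$.
\item Let $(A_m,\Phi_m)$ be the monopole of mass $m$, in the gauge \eqref{global} below, and put $\eta=1/m$. On every fibre, $\exp_\eta^*(A_m,\eta\Phi_m)$ converges to the BPS monopole of mass one as $m\to\infty$. The error is $O(1/m)$, uniformly on all of $\R^3$.
\item As $m\to\infty$, the pair $(A_m,\Phi_m-m\Phi_m/|\Phi_m|)$ converges on $M\setminus S^3$ to a Dirac monopole of mass zero, that is, to a reducible solution singular along $S^3$. For each $\delta>0$, the error and each of its covariant derivatives are $O(e^{-m\rho})$, uniformly on $\{\rho\ge\delta\}$.
\end{enumerate}
\end{theorem}

One cannot take $\delta=0$ in part 3, because the limit is unbounded near $S^3$.

\paragraph{Earlier work.}
For monopoles of finite mass, without the rates and with balls in place of $\R^3$, this is Theorem~1 of Oliveira \cite{O16}. He reduces \eqref{mon} to a system of ODEs, and reduces that system by a power series argument to the spherically symmetric Bogomolny equation. He then quotes existence, uniqueness and the two limits for that equation from \cite[Appendix~A]{O14}. Extension over the zero section uses a removable singularity theorem.

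Stein \cite[Theorem~A]{Stein} found a gap in the second reduction: the solutions near the zero section form a two-parameter family, and \cite{O16} considers only a one-parameter subfamily. Stein derives the smoothness conditions by the method of Eschenburg and Wang, constructs the local family, and shows that the additional local monopoles do not extend to $M$ with quadratically decaying curvature. He conjectures that solutions without this decay blow up at finite distance. The combination of \cite{O14,O16,Stein} is the simplest previous proof that I know, and the recent paper \cite{FO} still refers to \cite{O16,Stein} for the result. The works \cite{FO,Li} study large mass limits without symmetry, by much deeper methods.

\paragraph{What is new.}
After the reduction to ODEs, our proof consists of three short calculus lemmas.
\begin{itemize}
\item Lemma~\ref{rigid} excludes all the additional solutions by a convexity argument, without constructing or parametrising them. It assumes neither curvature decay nor finite mass. Thus it also proves Stein's conjecture for $T^*S^3$ in the case $\Phi\not\equiv0$.
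\item Lemma~\ref{compare} is a comparison inequality whose constant does not depend on the mass. It gives uniqueness, the BPS limit and the Dirac limit, with the stated rates.
\item Lemma~\ref{exist} shows that every mass occurs, using a first integral of the Euclidean equation.
\end{itemize}
Smoothness across the zero section is read off from a global formula. Apart from the Stenzel structure itself, we use no result of the cited papers.

Some ingredients are borrowed, and are rederived here. The system \eqref{ode} and the identity for $c''$ in \eqref{second} are from \cite{O16}. The scalar equation \eqref{scalar}, and the idea of shooting from the origin, are from \cite{O14}. The blow-up step in Lemma~\ref{rigid} is the classical argument of Keller and Osserman \cite{Keller,Osserman}.

\section{The invariant equations}

Identify $SU(2)$ with the unit quaternions and $\mathfrak{su}(2)$ with $\ImH$, with its Euclidean norm. Each element of $\ImH$ is $\lambda i+wj$ with $\lambda\in\R$ and $w\in\mathbb C=\R+\R i$. For $A=\lambda i+wj$ and $\Phi=\phi i$, quaternion multiplication gives
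\begin{equation}\label{quat}
F_A=(d\lambda+iw\wedge\bar w)\,i+(dw+2i\lambda\wedge w)\,j,\qquad
d_A\Phi=d\phi\; i-2i\phi w\,j .
\end{equation}

\paragraph{The manifold and the bundle.}
The equations are covariant under scaling, so we may take $M$ to be the quadric $z_0^2+\dots+z_3^2=1$ in $\mathbb H\oplus\I\mathbb H$. Here $\sqrt{-1}$ commutes with the quaternions. The points of $M$ are
\[
z=q\,(\cosh t+\I n\sinh t),\qquad q\in SU(2),\quad n\in S^2\subset\ImH,\quad t\ge0,
\]
and $q$ is the projection to $S^3$. Put
\[
C=\cosh t,\quad S=\sinh t,\quad G=\Big(3\int_0^tC^2S^2\,dt\Big)^{1/3},\quad
\rho=\int_0^t\frac{CS}{G}\,dt,\quad h=\sqrt{CSG}.
\]
A prime denotes $d/d\rho$, so that
\begin{equation}\label{CSG}
C'=G/C,\qquad S'=G/S,\qquad G'=CS/G=h^2/G^2 .
\end{equation}
The functions $t,G,h$ are odd and analytic in $\rho$, and each is $\rho+O(\rho^3)$ at $0$. At infinity $C,S\asymp\rho^{3/2}$, $G\asymp\rho^2$ and $h^2\asymp\rho^5$. Hence
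\begin{equation}\label{gamma}
E:=h^{-2}-\rho^{-2}\ \text{ is even and analytic on }\R,\qquad
\gamma:=\int_0^\infty|E|\,d\rho<\infty .
\end{equation}

The coordinates $(q,x)$, with $x=\rho n$, identify $M$ with $SU(2)\times\ImH$. Let $P=M\times SU(2)$, with the action of $K$ given by
\[
(p_1,p_2)\cdot(q,x,g)=(p_1q\bar p_2,\ p_2x\bar p_2,\ p_2g).
\]
Over $M\setminus S^3$ this is the bundle $P_1$ of \cite{O16}. The form $\frac12\sigma$, where $\sigma=\bar q\,dq$, is an invariant connection on $P$.

\paragraph{A coframe.}
We pull everything back by the smooth surjection
\[
\Pi:K\times[0,\infty)\to M,\qquad \Pi(p_1,p_2,\rho)=(p_1\bar p_2,\ \rho\,p_2i\bar p_2),
\]
and use the section $g=p_2$ of $\Pi^*P$. Thus $A$ and $\Phi$ are represented by $\bar p_2Ap_2+\bar p_2dp_2$ and $\bar p_2\Phi p_2$. Define left-invariant forms
\[
\alpha=\tfrac12(\bar p_1dp_1-\bar p_2dp_2)=\alpha_1i+\hat\alpha j,\qquad
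\beta=\tfrac12(\bar p_1dp_1+\bar p_2dp_2)=\beta_1i+\hat\beta j,
\]
where $\hat\alpha=\alpha_2+i\alpha_3$ and $\hat\beta=\beta_2+i\beta_3$. Then $\beta$ represents $\frac12\sigma$. Since $\beta\pm\alpha$ are flat, \eqref{quat} gives
\begin{equation}\label{MC}
\begin{aligned}
d\alpha_1&=-2(\alpha_2\wedge\beta_3-\alpha_3\wedge\beta_2),&\qquad
d\hat\alpha+2i\beta_1\wedge\hat\alpha&=-2i\alpha_1\wedge\hat\beta,\\
d\beta_1&=-2(\alpha_2\wedge\alpha_3+\beta_2\wedge\beta_3),&
d\hat\beta+2i\beta_1\wedge\hat\beta&=-2i\alpha_1\wedge\hat\alpha .
\end{aligned}
\end{equation}
On $\rho>0$ define real forms $e_1,\dots,e_6$ by
\[
e_1=2G'\alpha_1,\qquad e_4=d\rho,\qquad
\xi:=e_2+ie_3=\frac{2h}{S}\hat\alpha,\qquad
\zeta:=e_5+ie_6=-\frac{2ih}{C}\hat\beta .
\]
Writing $e_{14}=e_1\wedge e_4$ and so on, the Stenzel structure is
\[
\omega=e_{14}+e_{25}+e_{36},\qquad
\Omega=(e_1+\I e_4)\wedge(e_2+\I e_5)\wedge(e_3+\I e_6).
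\]
Equivalently, $\omega=-2d(G\alpha_1)$ and $\Omega=dz_1\wedge dz_2\wedge dz_3/z_0$. In the notation of \cite[\S2]{O16} we have $\epsilon=1$, $(R_+,R_-,\mathcal G)=(C,S,G)$ and $(\theta^1,\dots,\theta^5)=-2(\alpha_1,\alpha_2,\alpha_3,\beta_3,-\beta_2)$.

The metric is $e_1^2+\dots+e_6^2$. So $\rho$ is the distance to the zero section, the rays $s\mapsto(q,sx)$ are geodesics, and $x$ is the exponential coordinate on each fibre. In this coframe \eqref{mon} reads
\begin{equation}\label{comp}
\begin{gathered}
\begin{aligned}
\nabla_1\Phi&=F_{35}-F_{26},&\quad\nabla_2\Phi&=F_{16}-F_{34},&\quad\nabla_3\Phi&=F_{24}-F_{15},\\
\nabla_4\Phi&=F_{56}-F_{23},&\nabla_5\Phi&=F_{64}-F_{31},&\nabla_6\Phi&=F_{45}-F_{12},
\end{aligned}\\
F_{14}+F_{25}+F_{36}=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{reduce}
After an invariant gauge transformation, every smooth invariant pair on $P$ has the form
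\begin{equation}\label{ansatz}
A=\Big(\beta_1+\frac c{G^2}\,\alpha_1\Big)i+\Big(\frac aC\,\hat\beta+\frac bS\,\hat\alpha\Big)j,\qquad\Phi=\phi\,i .
\end{equation}
Here $a,b$ are complex and $c,\phi$ are real smooth functions of $\rho\in[0,\infty)$, with $a(0)=1$ and $b(0)=c(0)=\phi(0)=0$. A pair of the form \eqref{ansatz} solves \eqref{mon} on $\rho>0$ if and only if
\begin{equation}\label{ode}
2h^2\phi'=|a|^2-|b|^2-1,\qquad c'=2\bar ab,\qquad
a'=\frac{cb}{h^2}+2\phi a,\qquad b'=\frac{ca}{h^2}-2\phi b .
\end{equation}
\end{lemma}

\begin{proof}
Parallel transport from the zero section along the rays $s\mapsto(q,sx)$, $0\le s\le1$, defines a smooth gauge transformation. It is invariant because $K$ preserves $A$ and permutes the rays. So we may assume that $A$ has no $d\rho$ term.

By invariance, $\Phi$ and the coefficients of $A-\beta$ in the forms $\alpha_l,\beta_l$ are smooth functions of $\rho\in[0,\infty)$ alone. Since $A-\beta$ represents a tensor on $M$, it vanishes on $\ker d\Pi$. Hence it has no $\beta_1$ term, and at $\rho=0$ it has no $\beta_2$ or $\beta_3$ term either.

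Right multiplication by $(g,g)$ conjugates $\alpha$, $\beta$, $A-\beta$ and $\Phi$ by $\bar g$ whenever it preserves $\Pi$. At $\rho=0$ this holds for all $g$, so $\Phi=0$ there. For every $\rho$ it holds for $g=e^{i\theta}$, which fixes $i$-components and multiplies $j$-components by $e^{-2i\theta}$. Therefore
\[
\Phi=\phi i,\qquad A-\beta=Z\alpha_1\,i+(X\hat\beta+Y\hat\alpha)\,j,\qquad X(0)=\phi(0)=0,
\]
with $X,Y$ complex and $Z$ real. Put $a=C(1+X)$, $b=SY$ and $c=G^2Z$ to get \eqref{ansatz}.

The $j$-component of $A$ is $w=(ia\zeta+b\xi)/2h$. Write $F_A=F^\parallel i+F^\perp j$. Then \eqref{quat}, \eqref{CSG} and \eqref{MC} give
\begin{align*}
2h^2F^\parallel={}&(|a|^2-C^2)e_{56}+(|b|^2-S^2)e_{23}+\Im(\bar ab)(e_{26}-e_{35})\\
&-c'e_{14}+\Re(\bar ab)(e_{25}+e_{36})+\frac{cG'}G(2e_{14}-e_{25}-e_{36}),\\
2hF^\perp={}&i\Big(a'-\frac{aG}{C^2}\Big)e_4\wedge\zeta+i\Big(\frac{cb}{h^2}-\frac{aG}{C^2}\Big)e_1\wedge\xi\\
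&+\Big(b'-\frac{bG}{S^2}\Big)e_4\wedge\xi-\Big(\frac{ca}{h^2}-\frac{bG}{S^2}\Big)e_1\wedge\zeta,\\
d_A\Phi={}&\phi'e_4\,i+\frac\phi h\,(a\zeta-ib\xi)\,j .
\end{align*}
Insert these in \eqref{comp}. The equation for $\nabla_4\Phi$ is the first equation of \eqref{ode}. The equation for $\nabla_1\Phi$ and the last line of \eqref{comp} are the imaginary and real parts of the second. The equations for $\nabla_5\Phi$ and $\nabla_6\Phi$ each give the third, and those for $\nabla_2\Phi$ and $\nabla_3\Phi$ each give the fourth.
\end{proof}

\section{Reduction to a scalar equation}

Put $f(u)=1-e^{-2u}$. A \emph{profile} is a smooth function $u\ge0$ on $[0,\infty)$ with
\begin{equation}\label{scalar}
u''=\frac{f(u)}{h^2},\qquad u(0)=u'(0)=0 .
\end{equation}
Each profile gives a solution $(a,b,c,\phi)=(e^{-u},0,0,-u'/2)$ of \eqref{ode}.

\begin{lemma}\label{rigid}
Every smooth solution of \eqref{ode} on $[0,\infty)$ with the initial values of Lemma~\ref{reduce} and with $\phi\not\equiv0$ comes from a profile in this way.
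\end{lemma}

\begin{proof}
Put $u=-2\int_0^\rho\phi$ and $N=|a|^2+|b|^2$. From \eqref{ode},
\begin{gather}
(|a|^2)'=\frac{cc'}{h^2}-2u'|a|^2,\qquad(|b|^2)'=\frac{cc'}{h^2}+2u'|b|^2,\label{first}\\
h^2c''=2Nc,\qquad(h^2u'')'=2Nu'.\label{second}
\end{gather}
The functions $cc'$ and $h^2u'u''$ vanish at $0$ and are nondecreasing by \eqref{second}, so both are nonnegative. This has two consequences. First, by \eqref{first},
\[
e^{2u}|a|^2\quad\text{and}\quad e^{-2u}|b|^2\quad\text{are nondecreasing.}
\]
Second, $|u'|$ is nondecreasing. So $u'$ does not change sign, and $v=|u|$ is nondecreasing and grows at least linearly.

Suppose that $u\le0$, or that $u\ge0$ and $b\not\equiv0$. Using $a$ in the first case and $b$ in the second, we find $\varepsilon>0$ with $N\ge\varepsilon e^{2v}$ for large $\rho$. Then \eqref{second} gives $(h^2v'')'\ge\varepsilon(e^{2v})'$, so
\[
h^2v''\ge\varepsilon e^{2v}-\const .
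\]
Since $h$ grows polynomially and $e^v$ at least exponentially, $v''\ge e^v$ for large $\rho$. Multiplying by $2v'$ and integrating gives $(v')^2\ge2e^v-\const\ge e^v$ for large $\rho$. Thus eventually $(e^{-v/2})'\le-\frac12$, which is impossible for a positive function.

Hence $u\ge0$ and $b\equiv0$. Now \eqref{ode} gives $c\equiv0$, $a=e^{-u}$ and \eqref{scalar}.
\end{proof}

\section{The scalar equation}

A profile satisfies $0\le u''\le h^{-2}$. So $u'$ increases to a finite limit $\mu$, its \emph{slope}, which is positive unless $u\equiv0$. Moreover
\begin{equation}\label{tail}
0\le\mu-u'(\rho)=\int_\rho^\infty\frac{f(u)}{h^2}\le\int_\rho^\infty\frac1{h^2}.
\end{equation}

\begin{lemma}\label{compare}
For $l=1,2$, let $W_l>0$ be continuous on $(0,\infty)$, and let $u_l\ge0$ be smooth on $[0,\infty)$ with $u_l''=W_lf(u_l)$. If $u_1'-u_2'$ tends to zero at $0$ and at $\infty$, then
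\[
\sup|u_1'-u_2'|\le\int_0^\infty|W_1-W_2| .
\]
In particular, a profile is determined by its slope.
\end{lemma}

\begin{proof}
The difference $w=u_1-u_2$ satisfies
\[
w''=W_1\big(f(u_1)-f(u_2)\big)+(W_1-W_2)f(u_2).
\]
The first term has the sign of $w$, and the second has absolute value at most $|W_1-W_2|$. By symmetry it suffices to bound $w'(r)$ at a point where $w'(r)>0$. Let $(r_-,r_+)\subset(0,\infty)$ be the largest interval around $r$ on which $w'>0$. Then $w'$ tends to zero at both of its ends.

If $w(r)\ge0$, then $w\ge0$ on $[r,r_+)$, so $w''\ge-|W_1-W_2|$ there. If $w(r)<0$, then $w<0$ on $(r_-,r]$, so $w''\le|W_1-W_2|$ there. In each case, integrating over that interval gives the bound.
\end{proof}

\begin{lemma}\label{exist}
Every $\mu>0$ is the slope of a profile that is an even analytic function of $\rho$.
\end{lemma}

\begin{proof}
With $u=\rho^2v$, equation \eqref{scalar} becomes
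\[
v''+\frac4\rho\,v'=\Psi(\rho,v):=\frac{f(\rho^2v)-2\rho^2v}{\rho^4}+E(\rho)\,\frac{f(\rho^2v)}{\rho^2}.
\]
By \eqref{gamma}, $\Psi$ is even in $\rho$ and is holomorphic for small complex $\rho$ and all complex $v$. To get a solution with $v(0)=\kappa$ it suffices to solve
\[
v(\rho)=\kappa+\frac{\rho^2}3\int_0^1(s-s^4)\,\Psi\big(s\rho,v(s\rho)\big)\,ds .
\]
Fix $\kappa_0>0$, and consider the even holomorphic functions on a small disc about $0$ that are real on the real axis and bounded by $\kappa_0+1$. Because of the factor $\rho^2$, the right side is a contraction of this set in the supremum norm, uniformly for $0\le\kappa\le\kappa_0$. We obtain even analytic solutions $u_\kappa=\kappa\rho^2+O(\rho^4)$ near $0$ that depend continuously on $\kappa$, with $u_0=0$.

If $\kappa>0$, then $u_\kappa$ and $u_\kappa'$ are positive for small $\rho>0$, and $0<u_\kappa''<h^{-2}$ as long as $u_\kappa>0$. So $u_\kappa$ continues to a profile on $[0,\infty)$. Each value $u_\kappa'(\rho)$ is continuous in $\kappa\ge0$. By the uniform bound \eqref{tail}, so is the slope $\mu(\kappa)$. As $\mu(0)=0$, it remains to show that $\mu(\kappa)$ is unbounded.

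For $u=u_\kappa$ put
\[
J=(u')^2+\frac{2u'}\rho+\frac{f(u)}{\rho^2},\qquad\text{so that}\qquad J(0)=6\kappa,\quad J(\infty)=\mu^2 .
\]
Since $df/du=2-2f$,
\[
J'=2\Big(u'+\frac1\rho\Big)\Big(u''-\frac{f(u)}{\rho^2}\Big)=2\Big(u'+\frac1\rho\Big)f(u)\,E .
\]
Now $0\le u'\le\mu$, $0\le f(u)\le1$ and $f(u)\le2u\le2\mu\rho$. Hence $|J'|\le6\mu|E|$, and so $6\kappa\le\mu^2+6\gamma\mu$. Thus $\mu(\kappa)\to\infty$ as $\kappa\to\infty$.
\end{proof}

\section{Proof of the theorem}

\paragraph{Part 1.}
By Lemmas \ref{reduce} and \ref{rigid}, every invariant monopole on $P$ is equivalent to
\begin{equation}\label{sol}
A=\beta_1\,i+\frac{e^{-u}}C\,\hat\beta\,j,\qquad\Phi=-\frac{u'}2\,i
\end{equation}
for a nonzero profile $u$. So $|\Phi|$ increases to the finite positive mass $m=\mu/2$. By Lemma~\ref{compare}, the mass determines $u$.

Conversely, given $m>0$, let $u$ be the profile of slope $2m$ from Lemma~\ref{exist}. Put $Dx=dx+\frac12[\sigma,x]$. The section $x$ of the adjoint bundle is represented by $\rho i$. So $Dx$ is represented by $d\rho\,i-2i\rho\hat\beta j$, and $[x,Dx]$ by $4\rho^2\hat\beta j$. In the product trivialisation of $P$, the pair \eqref{sol} is therefore
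\begin{equation}\label{global}
A_m=\frac\sigma2+\frac{e^{-u}/C-1}{4\rho^2}\,[x,Dx],\qquad\Phi_m=-\frac{u'}{2\rho}\,x .
\end{equation}
Both scalar coefficients are even analytic functions of $\rho=|x|$, so this invariant pair is smooth on $M$. It solves \eqref{mon} for $\rho>0$, and hence everywhere. On the zero section $A_m$ restricts to $\frac12\sigma$, and the values of its curvature $-\frac14\sigma\wedge\sigma$ span $\mathfrak{su}(2)$. So $A_m$ is irreducible.

\paragraph{Part 2.}
The function $U(s)=\log(\sinh s/s)\ge0$ satisfies $U''=f(U)/s^2$, $U(0)=U'(0)=0$ and $U'(\infty)=1$. It gives the BPS monopole of mass one \cite{PS}, in the variable $y\in\ImH=\R^3$:
\[
A^{BPS}=\big(e^{-U(2|y|)}-1\big)\frac{[y,dy]}{4|y|^2},\qquad
\Phi^{BPS}=-U'(2|y|)\,\frac y{|y|}.
\]
Apply Lemma~\ref{compare} to $u(\rho)$ and $U(2m\rho)$, with weights $h^{-2}$ and $\rho^{-2}$, and then integrate. For all $m>0$ and $\rho\ge0$ we get
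\begin{equation}\label{key}
|u'(\rho)-2mU'(2m\rho)|\le\gamma,\qquad|u(\rho)-U(2m\rho)|\le\gamma\rho .
\end{equation}
On a fibre $\sigma=0$, and $\exp_\eta$ is the substitution $x=y/m$. The form $[x,dx]/4\rho^2$ pulls back to $[y,dy]/4|y|^2$, whose Euclidean norm is at most $1/|y|=1/(m\rho)$. Also $|e^{-u}-e^{-U}|\le|u-U|$, since $u,U\ge0$. So \eqref{global} and \eqref{key} give
\[
|\exp_\eta^*(\eta\Phi_m)-\Phi^{BPS}|\le\frac\gamma{2m},\qquad
|\exp_\eta^*A_m-A^{BPS}|\le\frac1m\Big(\gamma+\sup_{\rho>0}\frac{1-1/C}\rho\Big).
\]
The supremum is finite, because $C\ge1$ and $C=1+O(\rho^2)$ at $0$.

\paragraph{Part 3.}
Taking $a=b=c=0$ in \eqref{ode} gives the Dirac monopole
\[
A^D=\beta_1\,i,\qquad\Phi^D=\Big(\int_\rho^\infty\frac1{2h^2}\Big)i .
\]
It is reducible, has mass zero, and satisfies $|\Phi^D|\sim1/(2\rho)$ at the zero section. For $\rho>0$ we have $u'>0$, so $\Phi_m/|\Phi_m|=-i$. With $a=e^{-u}$, equations \eqref{sol} and \eqref{tail} give
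\begin{equation}\label{error}
A_m-A^D=\frac{ia}{2h}\,\zeta\,j,\qquad
\Phi_m-m\frac{\Phi_m}{|\Phi_m|}-\Phi^D=-\Big(\int_\rho^\infty\frac{a^2}{2h^2}\Big)i .
\end{equation}
Let $\rho\ge\delta$ and $m\ge1+2\gamma$. Since $a\le1$ is decreasing, the last integral is at most $a(\rho)\int_\delta^\infty h^{-2}$. By \eqref{key},
\begin{equation}\label{decay}
a\le e^{\gamma\rho}\,\frac{2m\rho}{\sinh2m\rho}\le(1+4m\rho)\,e^{-3m\rho/2}.
\end{equation}

Derivatives cost only polynomial factors. Indeed, by \eqref{CSG}, the functions $C,S,G,h$, their reciprocals and all their derivatives grow at most polynomially on $[\delta,\infty)$. By \eqref{MC} and the Koszul formula, the same holds for the coefficients of $A^D$ and of the Levi-Civita connection in the coframe $e_1,\dots,e_6$. Moreover
\[
a'=-u'a,\qquad 0\le u'\le2m,\qquad u''=(1-a^2)/h^2 .
\]
By induction, each covariant derivative of \eqref{error} is bounded by $\const\cdot(m\rho)^\nu a$, where $\nu$ and the constant depend only on $\delta$ and the order of the derivative. By \eqref{decay} this is $O(e^{-m\rho})$. \qed

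\end{document}
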